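\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Mcat}{Mcat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\MTC}{MTC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\title{Symmetry, traces and rational topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the module topological complexity $\MTC(M)$ of a simply connected closed manifold $M$ has the same parity as the dimension of $M$. We then relate $\MTC$ to differential operators on the minimal model and calculate traces of these operators. For several classes of finite complexes we deduce that rational topological complexity equals rational category only if the rational homotopy is finite dimensional and concentrated in odd degrees. These classes include formal spaces, coformal spaces, homogeneous spaces, and manifolds whose homotopy Lie algebra has trivial center. As an application we determine $\MTC$ for all $(r-1)$--connected closed manifolds of dimension $4r-1$.
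\end{abstract}

\section{Introduction}

The \emph{topological complexity} $\TC(X)$ of a space $X$, introduced by M Farber \cite{Farber}, is the smallest $m$ for which $X\times X$ is a union of $m+1$ open sets, each carrying a section of the end point fibration $X^I\to X\times X$. It lies between the Lusternik--Schnirelmann category $\cat X$ and $2\cat X$. For a simply connected space we write $\TC_0(X)$ and $\cat_0X$ for the corresponding invariants of the rationalization.

Using joins of differential modules, Fern\'andez Su\'arez, Ghienne, Kahl and Vandembroucq \cite{FGKV} defined a computable lower bound $\MTC(X)$ of $\TC(X)$ and proved that $\Mcat X\le \MTC(X)\le 2\Mcat X$. Here $\Mcat X=\cat_0X$ by a theorem of K Hess \cite{Hess}. Following work of Jessup, Murillo and Parent \cite{JMP}, J\,G Carrasquel-Vera \cite{C2} described both $\MTC(X)$ and $\TC_0(X)$ by means of the powers of the kernel of the multiplication of a Sullivan model. These descriptions leave open which values between $\cat_0X$ and $2\cat_0X$ can occur for a given kind of space. That is the question studied here.

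Our first answer is that, for a manifold, every other value is excluded. We show in section 3 that
$$\MTC(M)\equiv \dim M \pmod 2$$
for every simply connected closed manifold $M$ (cf.\ Theorem \ref{parity}). The proof is short and uses the involution which exchanges the factors of $M\times M$. The congruence also holds for $\TC_0(M)$ when $M$ is formal, and when $M$ is $(r-1)$--connected and $\TC_0(M)>(\dim M+1)/r$. One consequence is that the F\'elix--Halperin mapping theorem becomes false when $\cat_0$ is replaced by $\TC_0$.

Our second answer concerns the smallest value. The equality $\TC=\cat$ holds for H--spaces (Lupton--Scherer \cite{LS}). Rationally it holds for all spaces whose rational homotopy is finite dimensional and concentrated in odd degrees \cite{JMP}, and one may ask whether there are any others. Grant, Lupton and Oprea \cite{GLO} studied the equality for hyperbolic finite complexes in connection with the Avramov--F\'elix conjecture. Hamoun, Rami and Vandembroucq \cite{HRV} gave lower bounds for $\TC_0-\cat_0$ for pure coformal elliptic spaces.

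In section 4 we show that an upper bound for $\MTC(X)$ allows one to realize every cohomology endomorphism by a differential operator of bounded order on the minimal model. When this bound is the Toomer invariant, certain traces can be read off from the principal symbol. This gives an identity of the type of the Atiyah--Bott fixed point formula \cite{AB} (cf.\ Theorem \ref{trace}). In section 5 we use it, together with the invariance of the symbol under the homotopy Lie algebra, to show that there are no further spaces with $\TC_0=\cat_0$ in five classes of finite complexes (cf.\ Theorem \ref{rigid}). In section 6 we combine the two answers and calculate $\MTC$ for $(r-1)$--connected manifolds of dimension $4r-1$, the first dimension in which such manifolds can be non-formal.

These results fall short of complete answers in two respects. We prove the congruence for $\TC_0$ only in the cases mentioned above, and we do not settle the equality $\TC_0=\cat_0$ for arbitrary finite complexes.

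Throughout, spaces are simply connected and have the homotopy type of CW complexes of finite type, and the ground field is $\Q$. A \emph{Poincar\'e duality space of dimension $N$} is a space whose rational cohomology satisfies Poincar\'e duality with top degree $N$. Our reference for rational homotopy theory is \cite{RHT}.

\section{Powers of the diagonal ideal}

In this section we fix notation and collect the known results that we shall use.

Let $A=(\Lambda V,d)$ be the minimal Sullivan model of $X$. Set $R=A\otimes A$ and let $J\subset R$ be the kernel of the multiplication. We identify $A$ with $1\otimes A$ and write $\bar v=v\otimes1-1\otimes v$ for $v\in V$. Then
$$R=\Lambda\overline V\otimes A\quad\mbox{and}\quad J^k=\Lambda^{\ge k}\overline V\otimes A.$$
Factor the projection $\rho_m\colon R\to R/J^{m+1}$ as the inclusion $i_m\colon R\to R\otimes\Lambda Z$ of a relative Sullivan algebra followed by a quasi-isomorphism $\theta_m$.

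\begin{theor}[Carrasquel-Vera \cite{C1,C2}]\label{carr}
We have $\TC_0(X)\le m$ if and only if $i_m$ has a retraction of commutative cochain algebras. We have $\MTC(X)\le m$ if and only if $i_m$ has a retraction of differential $R$--modules.
\end{theor}

The \emph{Toomer invariant} $e_0(X)$ is the largest $k$ such that $\Lambda^{\ge k}V$ contains a cocycle which is not a coboundary. By \cite{FH,Hess,FGKV,C1},
\begin{equation}\label{chain}
e_0(X)\le\cat_0X\le\MTC(X)\le\TC_0(X)\le\TC(X),\qquad \MTC(X)\le2\cat_0X.
\end{equation}
We have $e_0(X)=\cat_0X$ if $X$ is formal or coformal \cite{FH} and if $X$ is a Poincar\'e duality space \cite{FHL}. For formal spaces $\cat_0X$ is the rational cup-length.

The space $X$ is \emph{elliptic} if $V$ and $H^*(X)$ are finite dimensional. Suppose this is so, and let $y_1,\dots,y_p$ and $x_1,\dots,x_q$ be bases of $V^{\odd}$ and $V^{\even}$. Then $X$ is a Poincar\'e duality space of some dimension $N$, and by \cite[Section 32]{RHT},
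\begin{equation}\label{ell}
N=\sum_j|y_j|-\sum_i(|x_i|-1),\qquad \cat_0X\ge p.
\end{equation}

\begin{defin}
The \emph{level} of a non-zero homogeneous class $\xi\in H(R)$ is the largest $k$ such that $\xi$ is represented by a cocycle in $J^k$. It is finite for degree reasons.
\end{defin}

The next proposition is a form of the theorem of Carrasquel-Vera, Kahl and Vandembroucq \cite{CKV}.

\begin{prop}\label{top}
If $X$ is a Poincar\'e duality space with fundamental class $\omega$, then $\MTC(X)$ is the level of $\omega\otimes\omega$.
\end{prop}

\begin{proof}
If the level exceeds $m$ then $H(i_m)$ is not injective, so $i_m$ has no retraction. Otherwise $H(i_m)(\omega\otimes\omega)\ne0$. Choose a homogeneous linear form $\phi$ on $R\otimes\Lambda Z$ which vanishes on coboundaries but not on this class. Sending $z$ to the form $a\mapsto\phi(za)$ gives a morphism of right $R$--modules from $R\otimes\Lambda Z$ to a suspension of $\Hom(R,\Q)$. By Poincar\'e duality its restriction to $R$ is a quasi-isomorphism. Since $i_m$ is a cofibration of $R$--modules, the lifting lemma gives a retraction of $i_m$.
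\end{proof}

We also record the usual stable range argument.

\begin{prop}\label{stable}
Suppose that $X$ is $(r-1)$--connected and that $H^{>N}(X)=0$. If $\TC_0(X)>(N+1)/r$ then $\TC_0(X)=\MTC(X)$.
\end{prop}

\begin{proof}
Write $\TC_0(X)=m+1$ and suppose that $i_m$ has a retraction $\eta$ of $R$--modules. Since $J^{m+1}$ lies in degrees $\ge(m+1)r$, we may take $Z$ in degrees $\ge(m+1)r-1>N$. Let $\pi\colon R\to R'$ be a surjective quasi-isomorphism onto a commutative cochain algebra which is zero above degree $2N$. For $z,z'\in\Lambda^+Z$, both $\pi\eta(zz')$ and $\pi\eta(z)\,\pi\eta(z')$ vanish for degree reasons. Hence $\pi\eta$ is a morphism of algebras. Lifting it through $\pi$ relative to $R$, we obtain a retraction of algebras. Thus $\TC_0(X)\le m$, a contradiction.
\end{proof}

\section{The parity of MTC}

We now compare the powers of $J$ with the involution $\tau(a\otimes b)=(-1)^{|a||b|}b\otimes a$ of the cochain algebra $R$. It is familiar that $\tau$ multiplies a product of $k$ classes of the form $\alpha\otimes1-1\otimes\alpha$ by $(-1)^k$. The same sign governs all classes, whether or not they are such products.

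\begin{prop}\label{sign}
Let $\xi\in H(R)$ be a non-zero class of level $k$ such that $\tau^*\xi=\epsilon\xi$ with $\epsilon=\pm1$. Then $\epsilon=(-1)^k$.
\end{prop}

\begin{proof}
We have $\tau\bar v=-\bar v$ for $v\in V$ and $\tau(1\otimes a)\equiv1\otimes a$ modulo $J$. So $\tau$ preserves the powers of $J$ and acts on $J^k/J^{k+1}$ as multiplication by $(-1)^k$. Let $z\in J^k$ represent $\xi$. The cocycle $\frac12(z+\epsilon\tau z)$ also represents $\xi$. If $\epsilon\ne(-1)^k$, it lies in $J^{k+1}$, contrary to the definition of $k$.
\end{proof}

\begin{theor}\label{parity}
Let $X$ be a Poincar\'e duality space of dimension $N$. Then
$$\MTC(X)\equiv N\pmod2.$$
In particular, $\MTC(X)\le2\cat_0X-1$ if $N$ is odd, and $\TC(X)>\cat_0X$ if $N-\cat_0X$ is odd.
\end{theor}

\begin{proof}
The fundamental class satisfies $\tau^*(\omega\otimes\omega)=(-1)^N\omega\otimes\omega$. Apply Propositions \ref{top} and \ref{sign}. The inequalities then follow from (\ref{chain}).
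\end{proof}

\begin{cor}\label{tczero}
Let $X$ be an $(r-1)$--connected Poincar\'e duality space of dimension $N$. If $X$ is formal or if $\TC_0(X)>(N+1)/r$, then $\TC_0(X)\equiv N\pmod2$.
\end{cor}

\begin{proof}
In both cases $\TC_0(X)=\MTC(X)$. For formal spaces both numbers equal the nilpotency of the kernel of the cup product \cite{FGKV,LM}. The other case is Proposition \ref{stable}.
\end{proof}

\begin{exam}
The mapping theorem \cite{FH} states that $\cat_0Y\le\cat_0X$ whenever some map $Y\to X$ is injective in rational homotopy. Parity shows where to look for a counterexample to the same statement for $\TC_0$.

The manifold $X=(S^2\times S^3)\#(S^2\times S^3)$ is formal of rational category $2$, so $\TC_0(X)=3$. Let $Y\to X$ be a circle bundle with primitive Euler class. Then $Y$ is a simply connected $6$--manifold and the projection is injective in rational homotopy. A generator $a$ of $H^2(Y)\cong\Q$ comes from $X$, so $a^2=0$. If $b\in H^4(Y)$ is dual to $a$, then
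$$(a\otimes1-1\otimes a)^2(b\otimes1-1\otimes b)^2=4\,ab\otimes ab\ne0.$$
Hence $\TC_0(Y)\ge4>\TC_0(X)$.
\end{exam}

\section{Differential operators and traces}

The aim of this section is to extract numerical information from the equality $\MTC(X)=e_0(X)$. We use Grothendieck's definition of differential operators.

\begin{defin}
A linear map $D\colon A\to A$ is a \emph{differential operator of order $\le m$} if the right $A$--linear map $R\to A$, $a\otimes b\mapsto D(a)b$ vanishes on $J^{m+1}$.
\end{defin}

Choose a homogeneous basis $v_1,v_2,\dots$ of $V$, ordered by degree. For a finitely supported sequence $\mu$ of non-negative integers, with $\mu_i\le1$ whenever $v_i$ is odd, write
$$v^\mu=v_1^{\mu_1}v_2^{\mu_2}\cdots,\qquad \bar v^\mu=\bar v_1^{\mu_1}\bar v_2^{\mu_2}\cdots,\qquad l(\mu)=\sum_i\mu_i.$$

\begin{prop}\label{oper}
If $\MTC(X)\le m$, then every chain map $f\colon A\to A$, of any degree, is homotopic to a chain map which is a differential operator of order $\le m$.
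\end{prop}

\begin{proof}
Order the exponents $\mu$ by comparing them at the last place where they differ. This is a well-ordering, and $d\bar v^\mu$ is a finite $A$--linear combination of monomials $\bar v^\nu$ with $\nu<\mu$. Hence $R/J^{m+1}$ is a semifree right $A$--module. So is $R\otimes\Lambda Z$, and therefore $\theta_m$ has an $A$--linear homotopy inverse $s$.

Let $\eta$ be a module retraction of $i_m$. Then $\eta s\rho_m=\eta s\theta_mi_m$ is homotopic to the identity of $R$. Put $\tilde f(a\otimes b)=f(a)b$ and $F=\tilde f\eta s\rho_m$. This is an $A$--linear chain map which is homotopic to $\tilde f$ and vanishes on $J^{m+1}$. The required operator is $D(a)=F(a\otimes1)$.
\end{proof}

For the remainder of the section we suppose that
$$\MTC(X)=e_0(X)=c<\infty,$$
and we fix a cocycle $\omega\in\Lambda^{\ge c}V$, of degree $n$ say, which is not a coboundary. No duality is assumed. Choose a linear form $\lambda$ on $A$ which is supported in degree $n$, vanishes on coboundaries, and satisfies $\lambda(\omega)=1$. Let $D$ be a differential operator of order $\le c$ given by Proposition \ref{oper} for the chain map $a\mapsto\lambda(a)\cdot1$. Set
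$$F(a\otimes b)=D(a)b\quad\mbox{and}\quad P(a)=D(\omega a).$$
Then $P\colon A\to A$ is a chain map of degree $0$ with $P(1)=1$, and it induces zero on $H^+(A)$.

\begin{lem}\label{diag}
There are rational numbers $\gamma_\mu$ with sum $1$, indexed by the monomials $v^\mu$ of length $c$ which occur in $\omega$, such that for every $\nu$ the coefficient of $v^\nu$ in $P(v^\nu)$ is
$$\sum_\mu\gamma_\mu\prod_{v_i\ \even}\binom{\mu_i+\nu_i}{\mu_i}\prod_{v_i\ \odd}(1-\mu_i\nu_i).$$
\end{lem}

\begin{proof}
Write $\omega=\sum\omega_\mu v^\mu$. Since $v\otimes1=\bar v+v$, we have
$$P(v^\nu)=\sum_\mu\omega_\mu F\big((\bar v+v)^\mu(\bar v+v)^\nu\big).$$
This is a linear combination of terms $F(\bar v^\alpha)v^\beta$ with $\alpha+\beta=\mu+\nu$ and $l(\alpha)\le c\le l(\mu)$. In particular $l(\beta)\ge l(\nu)$. Such a term can therefore contain $v^\nu$ only if $\beta=\nu$, $\alpha=\mu$ and $l(\mu)=c$. In that case $F(\bar v^\mu)$ has degree $0$ and is a scalar.

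The coefficient of $\bar v^\mu v^\nu$ in $(\bar v+v)^\mu(\bar v+v)^\nu$ is zero if $v^\mu$ and $v^\nu$ share an odd generator. Otherwise it is the product of binomial coefficients in the statement. This proves the formula with $\gamma_\mu=\omega_\mu F(\bar v^\mu)$. Taking $\nu=0$ gives $\sum\gamma_\mu=1$.
\end{proof}

\begin{prop}\label{count}
Suppose that $V=U\oplus W$, where $U$ is finite dimensional and $dU=0$. If the component of length $c$ of $\omega$ lies in $\Lambda^jU\otimes\Lambda^{c-j}W$, then
$$j=\dim U^{\odd}-\dim U^{\even}.$$
\end{prop}

\begin{proof}
Take the basis adapted to the decomposition. For $v_i\in U$ the element $P(v_i)$ is a coboundary, hence decomposable. By Lemma \ref{diag}, the number $\sum_\mu\gamma_\mu\mu_i$ is therefore $1$ if $v_i$ is odd and $-1$ if $v_i$ is even. Add these equations over the basis of $U$ and use that $\sum_{v_i\in U}\mu_i=j$ for each $\mu$.
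\end{proof}

By a \emph{weight grading} of $A$ we mean a choice of basis $v_i$ and of positive integers $w_i$, each value being taken finitely often, such that $d$ preserves the multiplicative grading in which $v_i$ has weight $w_i$. The elements of weight $k$ form a finite dimensional complex $A_k$, and
\begin{equation}\label{euler}
\chi_X(t):=\sum_k\chi(A_k)t^k=\prod_{v_i\ \odd}(1-t^{w_i})\prod_{v_i\ \even}(1-t^{w_i})^{-1}.
\end{equation}

\begin{theor}\label{trace}
For any weight grading of $A$,
$$\frac1{\chi_X(t)}=\sum_\mu\gamma_\mu\prod_i(1-t^{w_i})^{-\mu_i}.$$
If $H^*(X)$ is finite dimensional then, for all large $w$, there are as many odd as even generators of weight $w$.
\end{theor}

\begin{proof}
Let $P_k\colon A_k\to A_k$ be the composite of the inclusion, the map $P$, and the projection. Its Lefschetz number is $1$ for $k=0$ and $0$ for $k>0$. By the Hopf trace formula we may calculate this number from the diagonal entries in Lemma \ref{diag}. We have
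$$\sum_{b\ge0}\binom{a+b}{a}u^b=(1-u)^{-1-a}\quad(a\ge0),\qquad
\sum_{b=0}^1(1-ab)(-u)^b=(1-u)^{1-a}\quad(a=0,1).$$
Multiplying the $k$th Lefschetz number by $t^k$ and summing over $k$, we obtain
$$1=\sum_\mu\gamma_\mu\prod_{v_i\ \even}(1-t^{w_i})^{-1-\mu_i}\prod_{v_i\ \odd}(1-t^{w_i})^{1-\mu_i}.$$
This is the first assertion.

If $H^*(X)$ is finite dimensional, $\chi_X(t)$ is a polynomial with constant term $1$. As the sum over $\mu$ is finite, this polynomial divides a finite product of polynomials $1-t^w$. Up to sign it is thus a product of cyclotomic polynomials. Hence $\chi_X(t)=\prod_w(1-t^w)^{a_w}$ with integers $a_w$ almost all of which are zero. The exponents in such an expansion of a power series are unique, and comparison with (\ref{euler}) finishes the proof.
\end{proof}

Our last tool needs no additional grading. Let $L=\pi_*(\Omega X)\otimes\Q$ be the homotopy Lie algebra. Recall that $L_k$ is dual to $V^{k+1}$ and that the bracket is dual to the quadratic part $d_2$ of $d$.

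\begin{prop}\label{ideal}
There is a finite dimensional graded ideal $I\subset L$ such that $I_{\odd}\ne0$ or $\dim I\ge c$.
\end{prop}

\begin{proof}
Define a linear form $\sigma$ on $\Lambda^cV$ by letting $\sigma(v^\mu)$ be the constant term of $F(\bar v^\mu)$. It is supported in degree $n$, and it is non-zero by the proof of Lemma \ref{diag}. Let $\delta_i$ be the derivation of $\Lambda V$ which sends $v\in V$ to the partial derivative of $d_2v$ with respect to $v_i$. Up to sign, the restrictions of the $\delta_i$ to $V$ are the transposes of the adjoint actions of the dual basis of $L$.

Consider $b\in\Lambda^cV$ and the corresponding element $\bar b\in\Lambda^c\overline V$. We have
$$d\bar b\equiv\sum_i\pm\,\overline{\delta_ib}\,v_i\quad\mbox{modulo}\quad J^{c+1}+\Lambda^c\overline V\otimes\Lambda^{\ge2}V.$$
The linear part of $F(d\bar b)$ is therefore $\sum_i\pm\sigma(\delta_ib)v_i$. But $F(d\bar b)=\pm dF(\bar b)$ is decomposable. Hence $\sigma\delta_i=0$ for all $i$.

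It follows that the graded subspace $K=\{v\in V\mid\sigma(v\cdot\Lambda^{c-1}V)=0\}$ is stable under all $\delta_i$. It contains $V^{>n}$, so its annihilator $I\subset L$ is a finite dimensional ideal. Since $\sigma$ factors through $\Lambda^c(V/K)$, this space is non-zero. If $I_{\odd}=0$ then $\Lambda(V/K)$ is an exterior algebra, and so $\dim I=\dim V/K\ge c$.
\end{proof}

\section{Topological complexity versus category}

We now apply the results of the preceding section to the equality $\TC_0=\cat_0$. We shall need the following lemma here and again in section 6.

\begin{lem}\label{closure}
Suppose that $\MTC(X)=c$. Let $y_1,\dots,y_c\in V^{\odd}$ span a subspace $W$ such that $dW\subset\Lambda W$ and $y_1\cdots y_c$ is not a coboundary in $A$. Then $V=W$.
\end{lem}

\begin{proof}
By (\ref{chain}), $e_0(X)=c$, and we may take $\omega=y_1\cdots y_c$ in section 4. The algebra $H(\Lambda W)$ satisfies Poincar\'e duality with fundamental class $[\omega]$, so it injects into $H(A)$.

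Suppose that $V\ne W$ and let $v$ be an element of lowest degree in a complement of $W$. By minimality $dv\in\Lambda W$, and by injectivity $dv=du$ for some $u\in\Lambda W$. Replacing the generator $v$ by $v-u$, we may assume that $dv=0$. Proposition \ref{count} with $U=\Q v$ and $j=0$ now gives $0=\pm1$.
\end{proof}

A minimal model is \emph{two-stage} if $V=U\oplus W$ with $dU=0$ and $dW\subset\Lambda U$.

\begin{theor}\label{rigid}
Let $X$ be a space with finite dimensional cohomology which satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] $\cat_0X$ equals the rational cup-length of $X$;
\item[\rm(b)] $X$ is elliptic and has a two-stage minimal model;
\item[\rm(c)] $X$ is coformal;
\item[\rm(d)] $e_0(X)=\cat_0X$ and $dV\subset\Lambda^kV$ for some $k\ge3$;
\item[\rm(e)] $e_0(X)=\cat_0X$ and every finite dimensional graded ideal of $L$ is concentrated in even degrees.
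\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\TC_0(X)=\cat_0X$;
\item[\rm(ii)] $\MTC(X)=\cat_0X$;
\item[\rm(iii)] $\pi_*(X)\otimes\Q$ is finite dimensional and concentrated in odd degrees.
\end{itemize}
\end{theor}

\begin{proof}
By (\ref{chain}), (i) implies (ii). That (iii) implies (i) is shown in \cite{JMP}: if $V=V^{\odd}$ has dimension $p$ then $J^{p+1}=0$, so that $\TC_0(X)\le p\le\cat_0X$.

Suppose that (ii) holds and set $c=\cat_0X$. In each of the five cases $e_0(X)=c$, so section 4 applies. When $X$ is known to be elliptic we write $p=\dim V^{\odd}$ and $q=\dim V^{\even}$. It then remains to show that $q=0$.

(a)\quad Choose a space $U$ of cocycles in $\Lambda^+V$ which maps isomorphically onto the space of linear parts of cocycles, and choose $V$ so that it contains $U$. Every cocycle of positive degree is the sum of an element of $U$ and a decomposable cocycle. Some product of $c$ such cocycles is non-zero in cohomology, whereas all cocycles in $\Lambda^{>c}V$ are coboundaries. We can therefore take for $\omega$ a monomial of length $c$ in a basis of $U$. Apply Proposition \ref{count} to the line spanned by one of its factors. Since the exponent of this factor is not $-1$, the factor is odd. Now (iii) follows from Lemma \ref{closure}.

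(b)\quad By the mapping theorem, the quotient $(\Lambda W,0)$ of $A$ has finite category. Thus $W=W^{\odd}$. The differential lowers word length in $W$ by exactly one, so we may choose $\omega\in\Lambda U\otimes\Lambda^mW$ for some $m\le\dim W$. Proposition \ref{count} gives
$$c=m+\dim U^{\odd}-\dim U^{\even}\le p-q.$$
Since $c\ge p$ by (\ref{ell}), we have $q=0$.

(c) and (d)\quad Here $dV\subset\Lambda^kV$ for some $k\ge2$. Then $w_i=(k-1)|v_i|-1$ defines a weight grading. Generators of the same weight have the same degree, so $V$ is finite dimensional by Theorem \ref{trace}. Thus $X$ is elliptic and the formula of that theorem is an identity of rational functions.

Let $k=2$. The generators of even weight are those of odd degree, so $1/\chi_X(t)$ has a pole of order $p$ at $t=-1$. The order of the pole of $\prod_i(1-t^{w_i})^{-\mu_i}$ at this point is the number of odd factors of $v^\mu$. Hence some monomial of $\omega$ contains all odd generators, and $N\ge|\omega|\ge\sum_j|y_j|$. By (\ref{ell}), $q=0$.

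Let $k\ge3$ and let $\zeta\ne1$ be a complex number with $\zeta^{k-1}=1$. At $t=\zeta^{-1}$ we have $t^{w_i}=\zeta$ for all $i$. Since $l(\mu)=c$ and $\sum\gamma_\mu=1$, Theorem \ref{trace} gives
$$(1-\zeta)^{q-p}=(1-\zeta)^{-c}.$$
The product of the numbers $1-\zeta$ over all such $\zeta$ is $k-1$. Hence $(k-1)^{c-p+q}=1$, that is, $c=p-q$. By (\ref{ell}), $q=0$.

(e)\quad By Proposition \ref{ideal}, $L$ has an ideal $I=I_{\even}$ of finite dimension $s\ge c$. The Lie algebra $I$ is nilpotent, $UL$ is free over $UI$, and $L$ acts trivially on the top exterior power of $I$ for degree reasons. By Poincar\'e duality for $I$, the $L/I$--module $\Ext^j_{UI}(\Q,UL)$ is therefore zero for $j\ne s$ and a suspension of $U(L/I)$ for $j=s$. The Hochschild--Serre spectral sequence gives, up to a shift of the internal degree,
$$\Ext^j_{UL}(\Q,UL)\cong\Ext^{j-s}_{U(L/I)}(\Q,U(L/I)).$$
The depth theorem \cite{FHJLT} asserts that the left hand side is non-zero for some $j\le\cat_0X=c$. As $s\ge c$, this forces $j=s$. So some non-zero element of $U(L/I)$ is annihilated by $L/I$. By the Poincar\'e--Birkhoff--Witt theorem, its leading term is a non-zero element of the free graded commutative algebra on $L/I$ which is annihilated by all generators. This is possible only if $L/I$ is finite dimensional. Then $L$ is itself a finite dimensional ideal, so $L=L_{\even}$ by hypothesis. This is (iii).
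\end{proof}

Formal spaces satisfy (a). Simply connected compact homogeneous spaces and biquotients have pure minimal models and so satisfy (b). The equality $e_0(X)=\cat_0X$ in (d) and (e) holds for all closed manifolds. The condition on ideals in (e) holds if $\pi_{\even}(X)\otimes\Q=0$. It also holds if $L$ has trivial center, because the elements of top degree in a finite dimensional ideal are central.

\begin{cor}
Let $M$ be a closed manifold which satisfies one of the conditions {\rm(a)--(e)} but not {\rm(iii)}. If $\cat_0M\equiv\dim M\pmod2$, then $\TC(M)\ge\cat_0M+2$.
\end{cor}

\begin{proof}
By Theorem \ref{rigid}, $\MTC(M)>\cat_0M$. By Theorem \ref{parity}, the difference is even.
\end{proof}

\section{Highly connected manifolds}

An $(r-1)$--connected closed manifold of dimension $\le4r-2$ is formal (Miller \cite{Miller}), so its $\MTC$ can be read off from its cohomology ring. We finish by treating the next dimension. No hypothesis on the minimal model is needed.

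\begin{theor}
Let $X$ be an $(r-1)$--connected Poincar\'e duality space of dimension $4r-1$, where $r\ge2$. If $\pi_*(X)\otimes\Q$ is $3$--dimensional and concentrated in odd degrees, then $\MTC(X)=3$. In all other cases
$$\MTC(X)=2\cat_0X-1,$$
and $\TC_0(X)=5$ if $\cat_0X=3$. In particular, $\MTC(M)=2\cat_0M-1$ for every simply connected closed $7$--manifold $M$.
\end{theor}

\begin{proof}
For degree reasons, $\cat_0X=e_0(X)\le3$. By Theorem \ref{parity}, $\MTC(X)$ is an odd number between $\cat_0X$ and $2\cat_0X$. This proves the formula if $\cat_0X\le2$. If $\cat_0X=3$, it leaves the values $3$ and $5$. If $\MTC(X)=5$, then $\TC_0(X)=5$ by Proposition \ref{stable}. If $V=V^{\odd}$ has dimension $3$, then $\cat_0X=3$ and $J^4=0$, so $\MTC(X)=3$.

Suppose conversely that $\MTC(X)=\cat_0X=3$. The fundamental class is represented by a cocycle in $\Lambda^3V$, which we can write as $\omega'+\omega''$ with
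$$\omega'\in\Lambda^3V^{\le2r-2}\quad\mbox{and}\quad\omega''\in\Lambda^2V^r\otimes V^{2r-1}.$$
The differential vanishes on $V^{\le2r-2}$, so both summands are cocycles.

If $\omega'$ is not a coboundary, the cup-length of $X$ is $3$. The proof of Theorem \ref{rigid}(a) then shows that $V$ is spanned by three odd generators.

If $\omega'$ is a coboundary, we take $\omega=\omega''$ and apply Proposition \ref{count} with $U=V^r$ and $j=2$. It shows that $r$ is odd and that $V^r$ has a basis $y_1,y_2$. Then $\omega=y_1y_2z$ for some $z\in V^{2r-1}$, and $dz$ is a multiple of $y_1y_2$. By Lemma \ref{closure}, $V$ is spanned by $y_1$, $y_2$ and $z$.

Finally, three odd generators of degree $\ge3$ give a space of dimension $\ge9$. The exceptional case therefore does not occur for $r=2$.
\end{proof}

\end{document}
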